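# Uniform area spectrum of the polymer quantized Einstein-Rosen wormhole throat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the area spectrum of the polymer quantized Einstein-Rosen wormhole throat, whose even spacing has so far rested on numerics and a Bohr-Sommerfeld estimate. We prove a quantization rule with an error bound that stays uniform as the polymerization scale $\mu$ tends to zero. The rule contains a phase shift that depends only on $\mu^3M^2$, where $M$ is the mass, and it shows that the continuum limit and the large mass limit do not in general commute. At fixed $\mu$ we expand the spectrum to all orders, giving the additive constant and the first correction in closed form for a one-parameter family of factor orderings. We also find the exponential rate at which the symmetric and antisymmetric levels merge, and we show that massive states penetrate below the effective bounce radius only with exponentially small probability.

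## 1 Introduction

The Einstein-Rosen wormhole throat gives a fully reduced model of a Schwarzschild black hole in which the mass is a true Hamiltonian. Its Schrödinger quantization makes the horizon area $16\pi M^2$ discrete and asymptotically evenly spaced [1], in line with Bekenstein's proposal [2]. Kunstatter, Louko and Peltola [3] quantized the model in the polymer representation [4], with the throat area as the polymerized variable. For two factor orderings they found numerically that
$$
M_n^2\sim k(\mu)\,n+B,\qquad k(\mu)=\frac{(4+\mu^2)^{3/2}}{2(2+\mu^2)}, \tag{1.1}
$$
when $0.65\le\mu\le15$. The constant $B$ was described only qualitatively. For smaller $\mu$ the linear regime was not reached, except near $\mu\simeq0.01$. Later work treated wave packets numerically [5] and introduced more general boundary conditions [6]. We know of no proof of (1.1) and no determination of $B$.

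In this paper we prove a single quantization rule that covers both the Schrödinger regime and the polymer regime:
$$
\frac{M_n^2}{k(\mu)}=n+\delta\bigl(\sqrt2\,\mu^{3/2}M_n\bigr)+O(n^{-1/4}).
$$
The error is uniform in $\mu$ on any interval $(0,\mu_0]$, and $\delta$ is the scattering phase of a $\mu$-independent difference operator. For the three Hamiltonians of [3], $\delta$ runs from $1/3$, $2/3$ and $5/6$ at small argument to $0$, $1$ and $1$ at large argument. The Schrödinger value of the additive constant therefore does not survive at large mass, however small $\mu$ is. At fixed $\mu$ we sharpen the rule to a complete asymptotic expansion and compute the tunnelling exponent at the bounce.

The Hamiltonian is a Jacobi matrix whose diagonal and off-diagonal entries grow at the same rate, so eigenvalue asymptotics for a diagonal of higher order, such as those of [7], do not apply. At fixed $\mu$ it behaves like an elliptic operator on the momentum circle, and our expansion adapts the idea behind Rozenblum's normal form for such operators [8]. Ellipticity is lost as $\mu\to0$, and the limit is a critical Jacobi matrix of the kind studied by Yafaev [9]. To obtain uniformity we use Prüfer phases and Langer's turning point approximation [10]. Discrete versions of the latter were developed in [11, 12] and applied to a different singular limit in [13]. As we need estimates that are uniform in two parameters, we derive them directly.

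Sections 2 and 3 recall the continuum theory and the effective polymer theory. Section 4 sets up the full polymer theory and states the results. Section 5 analyses the recursion relation, and Section 6 completes the proofs. We conclude in Section 7. Planck units are used throughout.

## 2 Classical and Schrödinger throat theory

Let $\phi$ be the square of the throat radius and $\Pi$ its conjugate momentum. The Hamiltonian is $H=\frac12\phi^{1/2}(4\Pi^2+1)$, and its value is the mass $M$. We consider the orderings [3]
$$
\hat H=\tfrac12\bigl(4\,\hat\phi^{\beta}\hat\Pi\,\hat\phi^{\sigma}\hat\Pi\,\hat\phi^{\beta}+\hat\phi^{1/2}\bigr),\qquad \sigma=\tfrac12-2\beta,\quad \beta\ge0 . \tag{2.1}
$$
In the Schrödinger theory $\hat H$ acts in $L^2(\mathbb R_+,d\phi)$. We shall meet the self-adjoint realizations whose eigenfunctions satisfy
$$
\psi\propto\phi^{\tau}\bigl[1+O(\phi^{3/2})\bigr],\qquad\phi\to0, \tag{2.2}
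$$
where either $\tau=\beta+\frac12$ or $\tau=\beta=0$. Their spectra are discrete [1].

## 3 Effective polymer theory

Replace $\Pi$ by $\sin(\mu\Pi)/\mu$, and set
$$
x=\frac{\phi}{2\mu},\qquad \chi=2\mu\Pi,\qquad \lambda=\sqrt2\,\mu^{3/2}M,\qquad \cosh\gamma=1+\frac{\mu^2}{2},
$$
with $\gamma>0$. The orbit of mass $M$ is $\lambda=2x^{1/2}w(\chi)$, where $w=\cosh\gamma-\cos\chi$. Equivalently,
$$
2\cos\chi=q(x):=2+\mu^2-\lambda x^{-1/2}.
$$
The function $q$ takes the values $-2$, $0$ and $2$ at
$$
x_-=\frac{\lambda^2}{(4+\mu^2)^2},\qquad x_*=\frac{\lambda^2}{(2+\mu^2)^2},\qquad x_+=\frac{\lambda^2}{\mu^4},
$$
respectively. The throat bounces at $\phi_-(M)=2\mu x_-$, so $\lambda^2$ measures the bounce area in lattice units.

Define $p=\arccos(q/2)$ on $[x_-,x_+]$, with $p=\pi$ below $x_-$ and $p=0$ above $x_+$. Let $I(x)=\int_0^xp$. Then
$$
\frac{I(\infty)}{\pi}=\frac{\lambda^2}{4\pi}\int_0^\pi\frac{d\chi}{w^2}=\frac{\lambda^2}{4\Gamma}=\frac{M^2}{k(\mu)}=:N,\qquad \Gamma:=\frac{\sinh^3\gamma}{\cosh\gamma}, \tag{3.1}
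$$
which is the Bohr-Sommerfeld action of [3]. We also need the action under the inner barrier:
$$
\int_0^{x_-}\operatorname{arccosh}(-q/2)\,dx=\frac{\lambda^2}{4}\int_0^\infty\frac{dz}{(\cosh\gamma+\cosh z)^2}=N(\gamma-\tanh\gamma). \tag{3.2}
$$
The last step follows by differentiating $\int_0^\infty dz/(\cosh\gamma+\cosh z)=\gamma/\sinh\gamma$ with respect to $\gamma$.

## 4 Full quantum polymer theory

### 4.1 Hamiltonian

We work on the lattice $\phi=2\mu m$, with $\hat\Pi$ the symmetric difference of step $\mu$. The eigenvalue equation of $T_\mu:=\sqrt2\,\mu^{3/2}\hat H$ reads, for $m\ge1$,
$$
a_mc_{m+1}+a_{m-1}c_{m-1}=(b_m+\mu^2m^{1/2}-\lambda)\,c_m, \tag{4.1}
$$
where
$$
a_m=[m(m+1)]^\beta(m+\tfrac12)^\sigma,\qquad b_m=m^{2\beta}\bigl[(m+\tfrac12)^\sigma+(m-\tfrac12)^\sigma\bigr],
$$
with $0^0=1$. We treat two boundary conditions and write $m_0$ for the first active site.

* **Dirichlet family.** Here $\beta\ge0$, $c_0=0$, $m_0=1$ and $\tau=\beta+\frac12$. The case $\beta=0$ is the antisymmetric sector of the nonsingular ordering of [3], and $\beta=\frac14$ is the singular ordering.
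* **Symmetric sector.** Here $\beta=0$, $2a_0(c_0-c_1)=\lambda c_0$, $m_0=0$ and $\tau=0$. The site $m=0$ has weight $\omega_0=\frac12$ in the inner product. All other weights are $\omega_m=1$.

Since $\sum_{m\ge1}1/a_m=\infty$, Carleman's criterion makes $T_\mu$ essentially self-adjoint on finitely supported sequences [14]. Its quadratic form is
$$
\sum_{m\ge0}(m+\tfrac12)^\sigma\bigl|(m+1)^\beta c_{m+1}-m^\beta c_m\bigr|^2+\mu^2\sum_m m^{1/2}|c_m|^2 .
$$
For $\mu>0$ the spectrum is therefore positive and discrete, and it is simple by (4.1). We denote the eigenvalues by $\lambda_n=\sqrt2\,\mu^{3/2}M_n$, $n=0,1,\dots$. They are continuous in $\mu$, because $T_\mu\le T_{\mu'}\le(\mu'/\mu)^2T_\mu$ for $\mu\le\mu'$.

For any $\lambda$, the *regular solution* is the solution of (4.1) that obeys the boundary condition and has $c_{m_0}=1$. A *node* is a zero of its piecewise linear interpolant on $(m_0,\infty)$. By Sturm oscillation theory, the number of nodes equals the number of eigenvalues strictly below $\lambda$ [14, Ch. 4].

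### 4.2 Spectrum

**Theorem 1.** *Each of these Hamiltonians has a continuous phase shift $\delta(\lambda)$, defined in (6.1) and independent of $\mu$, such that*
$$
\delta(0^+)=\frac{2\tau+1}{3},\qquad \delta(\lambda)=m_0+O(\lambda^{-2})\quad(\lambda\to\infty). \tag{4.2}
$$
*For every $\mu_0>0$ there is a constant $C$ such that, for all $n\ge0$ and all $0<\mu\le\mu_0$,*
$$
\Bigl|\frac{M_n^2}{k(\mu)}-n-\delta(\lambda_n)\Bigr|\le\frac{C}{(n+1)^{1/4}}, \tag{4.3}
$$
$$
\Bigl|\frac{M_n^2}{k(\mu)}-n-m_0\Bigr|\le\frac{C}{\mu^3M_n^2}. \tag{4.4}
$$

By (4.2), $\delta$ is bounded and uniformly continuous in $\ln\lambda$. By (4.3), $\lambda_{n+1}/\lambda_n\to1$ uniformly in $\mu$. Hence $M_{n+1}^2-M_n^2\to k(\mu)$ uniformly on $(0,\mu_0]$. The additive constant has no such uniform limit, since
$$
\lim_{n\to\infty}\lim_{\mu\to0}\Bigl(\frac{M_n^2}{k}-n\Bigr)=\frac{2\tau+1}{3},\qquad 
\lim_{\mu\to0}\lim_{n\to\infty}\Bigl(\frac{M_n^2}{k}-n\Bigr)=m_0 .
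$$
These differ unless $\beta=\frac12$. The existence of the limit $\mu\to0$ at fixed $n$ is shown in Sec. 5.5.

**Theorem 2.** *For fixed $\mu>0$ and $j=n+m_0\to\infty$ there is a complete asymptotic expansion*
$$
M_n^2\sim k(\mu)\,j+\sum_{r\ge1}\frac{d_r}{j^{2r-1}},\qquad 
d_1=\frac{(2+\mu^2)(16\beta^2-1)-8\beta}{16\mu^3}. \tag{4.5}
$$
*The coefficients $d_r$ depend only on $\mu$ and $\beta$.*

**Theorem 3.** *Fix $\mu>0$.*

*(a) For $\beta=0$, the symmetric and antisymmetric levels satisfy*
$$
\lim_{j\to\infty}\frac1j\ln\bigl(M^{\rm s}_j-M^{\rm a}_{j-1}\bigr)=-2(\gamma-\tanh\gamma).
$$
*(b) For each of the Hamiltonians and each $\varepsilon\in(0,1)$ there is a constant $C$ with the following property. If a normalized state contains only masses $\ge M$, then at all times the probability of finding $\phi\le\varepsilon\phi_-(M)$ is at most $Ce^{-M^2/C}$.*

## 5 Solutions of the recursion relation

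In this section $\lambda>0$ and $0\le\mu\le\mu_0$, with $x_+=\infty$ when $\mu=0$. Constants depend only on $\beta$ and $\mu_0$. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants.

### 5.1 Amplitude and phase

Let $c$ be the regular solution and put $u_m=m^{1/4}c_m$. For $m\ge2$,
$$
A_mu_{m+1}+A_{m-1}u_{m-1}=\bigl[q(m)+O(m^{-2})\bigr]u_m, \tag{5.1}
$$
where $A_m=a_m[m(m+1)]^{-1/4}=1+O(m^{-2})$. The error terms are independent of $\lambda$ and $\mu$.

For $x_-<m<x_+$ and $p=p(m)$, define $\rho_m>0$ and $\theta_m$ by
$$
u_m=\frac{\rho_m\sin\theta_m}{\sqrt{\sin p}},\qquad u_{m+1}=\frac{\rho_m\sin(\theta_m+p)}{\sqrt{\sin p}}. \tag{5.2}
$$
Equivalently, $\rho_me^{i\theta_m}=(u_{m+1}-e^{-ip}u_m)/\sqrt{\sin p}$. We choose the branch so that $\lfloor\theta_m/\pi\rfloor$ is the number of nodes in $(m_0,m]$. Then $\theta_m$ is continuous in $(\lambda,\mu)$, and
$$
\lfloor\theta_{m+1}/\pi\rfloor=\lfloor(\theta_m+p)/\pi\rfloor . \tag{5.3}
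$$
The running phase shift is
$$
\delta_m(\lambda,\mu)=\frac34-\frac{\theta_m-I(m)}{\pi}.
$$

Finally, put
$$
s(x)=\lambda^{1/2}x^{3/4},\qquad x_1=(1+\mu_0^{-2})^{-2}x_+ ,
$$
so that $x_*<x_1<x_+$. On $[x_*,x_1]$ we have
$$
p\asymp\sin p\asymp s/x,\qquad p'=O(p/x),\qquad p''=O(p/x^2). \tag{5.4}
$$
In particular, $x$ is large there whenever $s$ is large. Also $s(x_-)\asymp s(x_*)\asymp\lambda^2$ and $s(x_1)\asymp s(x_+)=\lambda^2/\mu^3\asymp N$.

### 5.2 Approximate solutions

Let $Q$ be a smooth function on an interval of large $x$, with $-C\le Q\le3$, $Q'=O(x^{-1})$ and $Q''=O(x^{-2})$. Consider (5.1) with $q$ replaced by $2\cos\sqrt Q$. Write
$$
\Omega(Q)=\frac{\sin\sqrt Q}{\sqrt Q},\qquad W_m(u,v)=A_m(u_mv_{m+1}-u_{m+1}v_m).
$$

**Lemma 1.** *Let $y,\tilde y$ be two solutions, with Wronskian $\pm1$, of an equation $y''=-[Q+O(x^{-2})]y$. Suppose that between the sites $K$ and $L$*
$$
|y|+|y'|\le CP^{-1/2}\mathcal E^{-1},\qquad |\tilde y|+|\tilde y'|\le CP^{-1/2}\mathcal E .
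$$
*Here $P$ and $\mathcal E$ are positive and change by bounded factors across a bond, and $\mathcal E$ does not increase in the direction from $K$ to $L$. Put $v=\Omega(Q)^{-1/2}y$ and $\tilde v=\Omega(Q)^{-1/2}\tilde y$. For an exact solution $u$, put $X_m=W_m(u,v)$ and $Y_m=W_m(u,\tilde v)$. Then*
$$
u_l=\frac{Y_mv_l-X_m\tilde v_l}{W_m(v,\tilde v)}\quad(l=m,m+1),\qquad W_m(v,\tilde v)=\pm1+O(m^{-1}). \tag{5.5}
$$
*If $\epsilon=\sum m^{-2}/P(m)$, summed between $K$ and $L$, is small, then*
$$
|Y_m-Y_K|+\mathcal E_m^2|X_m-X_K|\le C\epsilon\,\bigl(|Y_K|+\mathcal E_K^2|X_K|\bigr). \tag{5.6}
$$

*Proof.* Freeze $Q$ at $m$ and apply Duhamel's formula once. With error terms measured in units of $|y(m)|+|y'(m)|$, this gives
$$
y(m+1)+y(m-1)=2\cos\sqrt Q\;y+\Omega'(Q)Q'y'+O(m^{-2}),
$$
$$
y(m+1)-y(m-1)=2\Omega(Q)\,y'+O(m^{-1}).
$$
On multiplying $y$ by $\Omega^{-1/2}$, the terms proportional to $Q'y'$ cancel. Hence $v$ satisfies the recursion relation with a residual $r_m=O(m^{-2})(|y|+|y'|)$. The same holds for $\tilde v$, with residual $\tilde r_m$.

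The quantity $y(m)\tilde y(m+1)-y(m+1)\tilde y(m)$ is $\pm$ the value at $m+1$ of the solution with Cauchy data $(0,1)$ at $m$. That value is $\Omega(Q)+O(m^{-1})$. This proves the second formula in (5.5), and the first is an algebraic identity.

Green's identity gives $X_m-X_{m-1}=u_mr_m$ and $Y_m-Y_{m-1}=u_m\tilde r_m$. With $G_m=|Y_m|+\mathcal E_m^2|X_m|$, (5.5) gives $|u_l|\le CP^{-1/2}\mathcal E^{-1}G_m$. Since $\mathcal E$ is monotone, the left side of (5.6) is at most $C\sum l^{-2}G_l/P(l)$, summed over the sites from $K$ that precede $m$. Gronwall's inequality gives (5.6). ∎

### 5.3 Oscillatory region

**Lemma 2.** *There is a constant $s_0$ such that, if $x_*\le m\le m'\le x_1$ and $s(m)\ge s_0$, then*
$$
\delta_{m'}=\delta_m+O\bigl(1/s(m)\bigr),\qquad \rho_{m'}\asymp\rho_m .
$$

*Proof.* By (5.4), Lemma 1 applies with $Q=p^2$, $y+i\tilde y=p^{-1/2}e^{iI}$, $P=p$ and $\mathcal E=1$. It has $\epsilon=O(1/s(m))$. At any site $l$, the map $u\mapsto\rho_le^{i\theta_l}$ sends $v$ and $\tilde v$ to $ie^{iI(l)}$ and $e^{iI(l)}$, up to errors $O(1/(lp))=O(1/s(l))$. Thus $\rho_le^{i(\theta_l-I(l))}$ is constant for $m\le l\le m'$ up to a relative error $O(1/s(m))$. Jumps of $\theta_l-I(l)$ by multiples of $2\pi$ are excluded by (5.3). ∎

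### 5.4 Turning points

**Lemma 3.** *There are constants $\lambda_{\rm c}$ and $N_{\rm c}$ such that the following hold.*

*(a) If $\lambda\ge\lambda_{\rm c}$ and $L=\lceil x_*\rceil$, then*
$$
\delta_L=m_0+O(\lambda^{-2}),\qquad \sum_{m\le L}u_m^2\le C\lambda^2\rho_L^2 .
$$
*(b) If $\mu>0$, $\lambda=\lambda_n$, $N\ge N_{\rm c}$ and $L=\lfloor x_1\rfloor$, then $\delta_L=N-n+O(1/N)$.*

*Proof.* In case (a) we replace $u_m$ by $(-1)^{m-m_0}u_m$, which reverses the sign of $q$. We take
$$
x_t=x_-,\qquad Q=(\pi-p)^2,\qquad K=\lfloor\varepsilon x_-\rfloor .
$$
Here $\varepsilon=\frac12$, but the proof works for any fixed $\varepsilon\in(0,1)$, with constants depending on $\varepsilon$. In case (b) we take
$$
x_t=x_+,\qquad Q=p^2,\qquad K=\lceil2x_+\rceil .
$$
In both cases $Q$ is continued analytically through $x_t$. We put $s_t=s(x_t)$, which is large.

*Initial data.* In case (a), for $m\le K$,
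$$
\lambda-b_m-\mu^2m^{1/2}-a_m-a_{m-1}\ge(1-\sqrt\varepsilon)\lambda-C>0 .
$$
By induction, $(-1)^{m-m_0}c_m$ is positive and increasing up to $m=K+1$.

In case (b), for $m\ge K$, the coefficient on the right of (5.1) exceeds $A_m+A_{m-1}$, because $q-2\ge(1-2^{-1/2})\mu^2$ and $\mu m\ge2s_t$. A sign change or a failure of $|u_m|$ to decrease would then make $|u_m|$ increase from that site on, contradicting normalizability. After an overall change of sign, $u$ is positive and decreasing for $m\ge K$.

In both cases, therefore, $u$ has no zeros beyond $K$, and on the bond $(K,K+1)$ it is positive and grows towards $L$.

*Langer approximation.* Between $K$ and $L$ we have $Q=(s_t/x_t)^2\tilde Q(x/x_t)$, where $s_t/x_t$ is bounded. The function $\tilde Q$ is smooth, has a single simple zero, and depends smoothly on $\mu^2\in[0,\mu_0^2]$. The Langer variable, defined by $\xi\xi'^2=-Q$ and $\xi(x_t)=0$, hence has the form $\xi=s_t^{2/3}\tilde\xi(x/x_t)$. The derivatives of $\tilde\xi$ are uniformly bounded, and $|\tilde\xi'|\asymp1$.

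The Schwarzian derivative of $\xi$ is thus $O(x^{-2})$. By the standard bounds on Airy functions [10, Ch. 11], Lemma 1 applies with
$$
y=\sqrt{\pi/|\xi'|}\,\mathrm{Ai}(\xi),\qquad \tilde y=\sqrt{\pi/|\xi'|}\,\mathrm{Bi}(\xi),
$$
$$
P=|\xi'|(1+|\xi|)^{1/2},\qquad \mathcal E=\exp\bigl[\tfrac23\max(\xi,0)^{3/2}\bigr].
$$
Comparison with an integral gives $\sum1/P=O(x_t^2/s_t)$, so $\epsilon=O(1/s_t)$.

On the bond $(K,K+1)$, $v$ and $\tilde v$ are positive and change by relative amounts $\asymp P$, and $\tilde v$ decreases towards $L$. Since $u$ grows towards $L$, the two terms in
$$
Y_K=A_K\bigl[u_K(\tilde v_{K+1}-\tilde v_K)-(u_{K+1}-u_K)\tilde v_K\bigr]
$$
have the same sign, which is the sign of $W_K(v,\tilde v)$. Hence
$$
|Y_K|\asymp\bigl(Pu_K+|u_{K+1}-u_K|\bigr)\tilde v_K,\qquad \mathcal E_K^2|X_K|\le C|Y_K| .
$$
As $\mathcal E_K$ is exponentially large in $s_t$, (5.6) gives throughout the interval
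$$
Y_m=Y_K[1+O(1/s_t)],\qquad X_m=O(1/s_t)\,Y_K,\qquad |u_m|\le C|Y_K|P^{-1/2}. \tag{5.7}
$$

*Counting nodes.* Write $\mathrm{Ai}=R\sin\Theta$ and $\mathrm{Bi}=R\cos\Theta$, with $R>0$ and $\Theta\to0$ as $\xi\to\infty$. By (5.5) and (5.7), the values of $u$ at the two ends of a bond are positive multiples of $\sin(\Theta+\vartheta_m)$, where $\vartheta_m=O(1/s_t)$.

Since $Q\le3$, Sturm comparison shows that $\Theta$ changes by less than $\pi$ across a bond. Passing from $\vartheta_m$ to $\vartheta_{m+1}$ at a shared site does not cross a multiple of $\pi$, because both angles give the sign of the same number. So $u$ has a zero precisely when $\Theta+\vartheta_m$ passes a multiple of $\pi$. At $K$ this angle lies in $(0,\pi)$.

At $L$ we have $-\xi\asymp s_t^{2/3}$. We may therefore use the differentiable asymptotic forms [10]
$$
\Theta=\tfrac23|\xi|^{3/2}+\tfrac\pi4+O(|\xi|^{-3/2}),\qquad \pi R^2=|\xi|^{-1/2}\bigl[1+O(|\xi|^{-3})\bigr].
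$$
They show that $\rho_L\asymp|Y_K|$. They also show that the phase at $L$, formed as in (5.2) with $\sqrt Q$ in place of $p$ and counted from $K$ towards $L$, is
$$
\Psi=\Bigl|\int_{x_t}^L\sqrt Q\,dx\Bigr|+\frac\pi4+O(1/s_t).
$$

In case (a), undoing the alternation of signs gives $\theta_L=\pi(L-m_0+1)-\Psi$, and the integral equals $\pi L-I(L)$. This yields $\delta_L=m_0+O(\lambda^{-2})$. The bound on $\sum u_m^2$ follows from (5.7), from $\sum1/P=O(\lambda^2)$, and from monotonicity below $K$.

In case (b) there are $n$ nodes in total, so $\theta_L+\Psi=(n+1)\pi$. The integral equals $\pi N-I(L)$, and the claim follows. ∎

### 5.5 Continuum limit

Let $g$ be the regular solution at $\lambda=\mu=0$. In the symmetric sector $g_m=1$. In the Dirichlet family $g_m\propto m^{-\beta}\sum_{l=0}^{m-1}(l+\frac12)^{-\sigma}$. In both cases $g$ is positive and $g_m/m^\tau$ has a positive limit. Put $f_m=c_m/g_m$.

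**Lemma 4.** *Let $\lambda\to0$ and $\mu^2\lambda^{-4/3}\to\zeta\in[0,\infty)$, and put $t=\lambda^{2/3}m$. Then $f_m$ and $\lambda^{-2/3}(f_{m+1}-f_m)$ converge, uniformly for bounded $t$, to $F(t)$ and $F'(t)$. Here $F$ is the unique solution of*
$$
t^{2\tau+1/2}F'(t)=-\int_0^tz^{2\tau}(1-\zeta z^{1/2})F(z)\,dz,\qquad F(0)=1. \tag{5.8}
$$

*Proof.* Green's identity gives
$$
a_mg_mg_{m+1}(f_{m+1}-f_m)=-\sum_{l=m_0}^m\omega_lg_l^2(\lambda-\mu^2l^{1/2})f_l . \tag{5.9}
$$
For bounded $t$ this implies $|f_{m+1}-f_m|\le C\lambda(m+1)^{1/2}\max_{l\le m}|f_l|$. By Gronwall's inequality, the interpolants of $f$ are bounded and uniformly Lipschitz in $t$. Along any uniformly convergent subsequence, the sum in (5.9) converges after rescaling to the integral in (5.8). This gives convergence of the difference quotients. The Volterra equation (5.8) has a unique solution, so the whole family converges. ∎

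**Corollary.** *For fixed $n$, $M_n$ converges as $\mu\to0$ to the $n$th eigenvalue of the Schrödinger Hamiltonian (2.1) with boundary condition (2.2).*

*Proof.* Fix $M>0$ outside the Schrödinger spectrum. Then $\zeta=(2M^2)^{-2/3}$ and $t=(M/2)^{2/3}\phi$, and $t^\tau F$ solves the Schrödinger equation with condition (2.2). It is not normalizable, so $FF'>0$ at some $t_1>\zeta^{-2}$, and $F$ has no zeros beyond $t_1$.

For small $\mu$, Lemma 4 shows that $f$ has as many zeros below $t_1$ as $F$ does. By (5.9), $|f|$ increases beyond $t_1$. The two theories therefore have the same number of eigenvalues below $M$. ∎

For $\beta=0$ this proves the convergence observed in [3]. For the singular ordering it identifies the limiting boundary condition, $\psi\propto\phi^{3/4}$, which was left open there.

## 6 Semiclassical spectrum

### 6.1 Uniform quantization rule

We now prove Theorem 1.

**The phase shift.** Define
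$$
\delta(\lambda)=\lim_{m\to\infty}\delta_m(\lambda,0). \tag{6.1}
$$
By Lemma 2 the limit exists locally uniformly in $\lambda$, so $\delta$ is continuous. The same lemma gives
$$
\delta_m(\lambda,0)=\delta(\lambda)+O(1/s(m))\qquad\text{for } m\ge\lambda^2/4,\quad s(m)\ge s_0. \tag{6.2}
$$
Lemma 3(a) then gives $\delta=m_0+O(\lambda^{-2})$.

For $\lambda\to0$ we use Lemma 4 with $\zeta=0$. Its solution is
$$
F\propto t^{1/4-\tau}J_\nu\bigl(\tfrac43t^{3/4}\bigr),\qquad \nu=\frac{4\tau-1}{3}.
$$
Choose $t$ so that $\frac43t^{3/4}$ is the $l$th positive zero of $J_\nu$, which is $(l+\frac\nu2-\frac14)\pi+O(1/l)$ [10]. Put $m=\lfloor t\lambda^{-2/3}\rfloor$. As $\lambda\to0$, Lemma 4 gives $\theta_m\to l\pi$, and dominated convergence gives $I(m)\to\frac43t^{3/4}$. By (6.2),
$$
\limsup_{\lambda\to0}\bigl|\delta(\lambda)-\tfrac12(1+\nu)\bigr|=O(1/l).
$$
Letting $l\to\infty$ completes the proof of (4.2).

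**Levels with large action.** Let $\lambda=\lambda_n$ and $N\ge N_0$, where $N_0$ is a sufficiently large constant. Lemmas 2 and 3(b) give
$$
N-n=\delta_L(\lambda,\mu)+O(1/s(L)) \tag{6.3}
$$
for every site $L\in[x_*,x_1]$ with $s(L)\ge s_0$. For large $\lambda$, Lemma 3(a) turns this into
$$
N-n=m_0+O(\lambda^{-2}). \tag{6.4}
$$
We claim that in all cases
$$
N-n=\delta(\lambda)+O(N^{-1/4}). \tag{6.5}
$$
If $\lambda^2\ge N^{1/4}$, this follows from (4.2) and (6.4).

Otherwise let $L$ be the first site with $s(L)\ge N^{1/4}$. Then $\lambda^2/4\le L\le x_1$ and $s(L)\asymp N^{1/4}$. Keep $\lambda$ and $L$ fixed, and replace $\mu^2$ by a parameter $\eta\in[0,\mu^2]$. The site $L$ remains in $[x_*,x_1]$ for every such $\eta$. We first show that, uniformly in $\eta$,
$$
\sum_{m\le L}u_m^2\le C\rho_L^2\,\frac{L}{p(L)}. \tag{6.6}
$$

By Lemma 2 and the monotonicity of $p$, it is enough to prove (6.6) at some earlier site $L_0\ge x_*$ with $s(L_0)\ge s_0$. For $\lambda\ge\lambda_{\rm c}$ this is Lemma 3(a), after enlarging $\lambda_{\rm c}$ if necessary.

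For $\lambda\le\lambda_{\rm c}$, let $L_0$ be the first site with $s(L_0)\ge\max(s_0,\lambda_{\rm c}^2)$. Suppose that the bound fails along a sequence of parameters. Since $\eta\lambda^{-4/3}=O(N^{-2/3})$, we may assume that $\lambda$ and $\eta\lambda^{-4/3}$ converge.

* If the limit of $\lambda$ is positive, $L_0$ is bounded. The bound then holds by continuity, because a nonzero solution cannot vanish at two adjacent sites.
* If the limit is zero, Lemma 4 shows that the ratio of the two sides of (6.6) has a finite limit, because $F$ and $F'$ have no common zero.

Both cases contradict the supposition, and (6.6) follows.

Differentiating (4.1) with respect to $\eta$ and summing gives $W_L(u,\partial_\eta u)=\sum_{m\le L}u_m^2$. Also $\partial_\eta p=-1/(2\sin p)$. From (5.2) and the definition of $I$ we obtain
$$
\partial_\eta\theta_L=-\frac{\sum_{m\le L}u_m^2}{A_L\rho_L^2}+O\bigl(p(L)^{-2}\bigr),\qquad 
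\partial_\eta I(L)=-\int_{x_-}^L\frac{dx}{2\sin p}.
$$
The part of the integral below $x_*$ is $O(\lambda^2)=O(L)$ by scaling. By (5.4) and (6.6), both derivatives are therefore $O(L/p(L))=O(\lambda^{-4/3}s(L)^{5/3})$. Since $\mu^2\lambda^{-4/3}\asymp N^{-2/3}$, integration over $\eta$ gives
$$
|\delta_L(\lambda,\mu)-\delta_L(\lambda,0)|\le CN^{-2/3}N^{5/12}=CN^{-1/4}.
$$
Together with (6.2) and (6.3), this proves (6.5).

**All levels.** Write $N_n(\mu)=M_n^2/k(\mu)$. By (6.5), $N_n\ge N_0$ implies $|N_n-n|\le C$. For large $n$ the continuous function $N_n(\mu)$ thus never takes the value $N_0$ on $(0,\mu_0]$. It exceeds $N_0$ at $\mu=\mu_0$ once $n$ is large, and hence it does so on the whole interval.

This proves (4.3) for $n\ge n_0$, with $n_0$ independent of $\mu$. For $n<n_0$ we have $N_n\le N_{n_0}\le n_0+C$, so (4.3) holds after increasing the constant. Finally, (4.4) is (6.4) when $\lambda$ is large, and it follows from the boundedness of $N_n-n$ otherwise. ∎

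### 6.2 Fixed polymerization scale

To prove Theorem 2 we pass to the momentum circle. Write $\psi(\chi)=\sum c_me^{im\chi}$ and $D=-i\partial_\chi$. Put
$$
a(x)=(x^2-\tfrac14)^\beta x^\sigma,\qquad b(x)=x^{2\beta}\bigl[(x+\tfrac12)^\sigma+(x-\tfrac12)^\sigma\bigr]+\mu^2x^{1/2}.
$$
Away from the boundary, the operator $\mathcal K=T_\mu^2/4$ acts as $\sum_{|l|\le2}e^{il\chi}h_l(D+l/2)$. Here $h_{-l}=h_l$ and
$$
4h_0=b(x)^2+a(x+\tfrac12)^2+a(x-\tfrac12)^2,
$$
$$
4h_1=-a(x)\bigl[b(x+\tfrac12)+b(x-\tfrac12)\bigr],\qquad 4h_2=a(x+\tfrac12)\,a(x-\tfrac12).
$$
At large $x$, both $x^{-1/2}a$ and $x^{-1/2}b$ are power series in $x^{-2}$:
$$
x^{-1/2}a=1-\frac{\beta}{4x^2}+\cdots,\qquad x^{-1/2}b=2\cosh\gamma+\frac{\beta^2-\frac1{16}}{x^2}+\cdots .
$$
Each $h_l$ is therefore a Laurent series in odd powers, $h_l=w_lx+V_l/x+\cdots$. The $w_l$ are the Fourier coefficients of $w^2$, so the leading terms sum to the operator $wDw$. We also read off
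$$
V_0=\bigl(\beta^2-\tfrac1{16}\bigr)\cosh\gamma-\frac\beta4 .
$$

Let $\Sigma(\chi)=\Gamma\int_0^\chi w^{-2}$. By (3.1), $\Sigma$ increases by $2\pi$ in one period, so $e^{ij\Sigma}$ is periodic for integer $j$. We try $\psi=w^{-1}e^{ij\Sigma}\alpha$, with $\alpha$ smooth and periodic.

Integration by parts shows that the Fourier coefficients of $\psi$ are $O((j+|m|)^{-\infty})$ outside a range $j/C\le m\le Cj$. The boundary thus contributes only $O(j^{-\infty})$. Within that range, the Laurent series may be truncated at any order. Conjugation by $e^{ij\Sigma}$ turns $D$ into $j\Sigma'+D$, and it turns $D^{-1}$ into the Neumann series inverse of $j\Sigma'+D$. That series may also be truncated, because $D^{-1}$ is $O(1/j)$ on this range.

Consequently, to all orders in $1/j$ and in the $L^2$ norm,
$$
we^{-ij\Sigma}\,\mathcal K\psi\sim\Bigl(j\Gamma+w^2D+\sum_{r\ge1}j^{-r}\mathcal L_r\Bigr)\alpha .
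$$
The $\mathcal L_r$ are differential operators with smooth periodic coefficients, and $\mathcal L_1$ is multiplication by $\sum_lV_le^{il\chi}/\Sigma'$.

Set $\alpha=1+\sum_{r\ge1}j^{-r}\alpha_r$ and $\Lambda=j\Gamma+\sum_{r\ge1}j^{-r}\Lambda_r$. The equation $\mathcal K\psi=\Lambda\psi$ becomes
$$
w^2D\alpha_r=\Lambda_r-\mathcal L_r1+\sum_{i=1}^{r-1}(\Lambda_i-\mathcal L_i)\alpha_{r-i}.
$$
It has a periodic solution exactly when the right side has zero mean in the measure $\Sigma'd\chi$. This determines $\Lambda_r$, and requiring $\alpha_r$ to have zero mean determines $\alpha_r$. In particular, $\Lambda_1=V_0$.

Truncating at order $r$ and restricting to $m\ge1$ gives a vector of norm $\asymp1$ with residual $O(j^{-r-1})$. By the spectral theorem, $\mathcal K$ has an eigenvalue within $O(j^{-r-1})$ of the truncated $\Lambda$. By (4.4), the eigenvalues of $\mathcal K$ are $\Gamma(n+m_0)+O(1/n)$. The eigenvalue in question is therefore the one with $n=j-m_0$, and the $\Lambda_r$ are real.

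Now combine complex conjugation with $j\mapsto-j$. This reverses the sign of $j\Sigma'+D$. Since $h_l=h_{-l}$ is odd, it also reverses the sign of the formal operator. Uniqueness of the formal solution then forces $\Lambda$ to be odd in $j$. As $M^2=2\Lambda/\mu^3$ and $k=2\Gamma/\mu^3$, we obtain (4.5) with $d_1=2V_0/\mu^3$. ∎

### 6.3 Tunnelling at the bounce

We finally prove Theorem 3. Let $c$ now be the normalized eigenvector with $n+m_0=j$, and let $L=\lceil x_*\rceil$. Constants may now depend on $\mu$.

Normalization gives $\rho_L\le Cj^{1/4}$. Conversely, Lemma 2 and (5.7) give $|u_m|\le Cj^{1/6}\rho_L$ for $m\le2x_++1$. Beyond that site $|u_m|$ decreases, and (5.1) makes the decrease geometric. Hence $\ln\rho_L=O(\ln j)$.

Fix $\varepsilon\in(0,1)$ and put $K=\lfloor\varepsilon x_-\rfloor$. The proof of Lemma 3(a) gives $\rho_L\asymp|Y_K|\asymp|u_{K+1}|\,\mathcal E_K$. Therefore
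$$
\ln|c_{K+1}|=-\int_{\varepsilon x_-}^{x_-}\operatorname{arccosh}(-q/2)\,dx+O(\ln j), \tag{6.7}
$$
and the integral is $\asymp j$.

Since $|c_m|$ increases up to $K+1$, the eigenvector has weight at most $Ce^{-j/C}$ in the region $m\le\varepsilon x_-$. Expand a state in eigenvectors and note that $x_-$ increases with the mass. The Cauchy-Schwarz inequality then bounds the probability in part (b), at any time, by the sum of these weights over the levels of mass $\ge M$. This proves (b).

For part (a), the recursion relation gives $1\le|c_{m+1}/c_m|\le C\lambda(m+1)^{-1/2}$ for $m_0\le m\le K$. For large $j$ it follows that
$$
0\le\ln|c_{K+1}/c_{m_0}|\le Cj\,\varepsilon\ln(C/\varepsilon),
$$
with $C$ independent of $\varepsilon$. Letting first $j\to\infty$ and then $\varepsilon\to0$, we find from (6.7) and (3.2) that
$$
\ln|c_{m_0}|=-j(\gamma-\tanh\gamma)+o(j). \tag{6.8}
$$

For $\beta=0$ the antisymmetric Hamiltonian is the compression of the symmetric one to $m\ge1$. Their eigenvalues therefore interlace, and $M^{\rm s}_j\ge M^{\rm a}_{j-1}$. Green's identity for the two eigenvectors reads
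$$
(\lambda^{\rm a}_{j-1}-\lambda^{\rm s}_j)\sum_{m\ge1}c^{\rm a}_mc^{\rm s}_m=a_0\,c^{\rm s}_0c^{\rm a}_1 .
$$
The right side is nonzero, so the inequality is strict. The gaps of $\mathcal K$ tend to $\Gamma$ in each sector. Both eigenvectors therefore approach, up to a phase, the same normalized trial vector of Sec. 6.2, and the modulus of the sum tends to $1$. Inserting (6.8) proves (a). ∎

## 7 Conclusions

We have proved that the polymer throat has an asymptotically evenly spaced area spectrum, with a spacing law that is uniform down to the continuum limit. For the three Hamiltonians of [3], the results are as follows.

| Ordering and sector | $\delta(0^+)$ | $B$ at fixed $\mu$ | $d_1$ |
|---|---|---|---|
| Nonsingular, symmetric | $1/3$ | $0$ | $-(2+\mu^2)/(16\mu^3)$ |
| Nonsingular, antisymmetric | $2/3$ | $k(\mu)$ | $-(2+\mu^2)/(16\mu^3)$ |
| Singular | $5/6$ | $k(\mu)$ | $-1/(8\mu^3)$ |

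These values account for the observations in [3]. The small negative constant reported in the symmetric sector must vanish at large $n$, and its sign is that of $d_1$. The singular ordering and the antisymmetric sector have exactly the same $B$, and they first differ at order $1/n$. At the other extreme, the published values of $M_2$ at $\mu=0.005$ in Table 1 of [3] give $M_2^2/2-2=0.322$, $0.678$ and $0.847$, close to the values of $\delta(0^+)$.

For small $\mu$, the crossover between the two regimes occurs at $n\asymp\mu^{-3}$, where the bounce area equals a number of lattice spacings of order one. This offers an explanation of why a linear law was seen in [3] for $\mu\ge0.65$ and near $\mu\simeq0.01$, but not in between. Theorem 3(b) shows that the macroscopic bounce is a property of the full quantum theory, for all states of large mass and at all times. This extends the numerical evidence for Gaussian packets in [5].

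We have no closed form for $\delta$ at intermediate $\lambda$, and we do not claim that the exponent $1/4$ in (4.3) is optimal. We have also treated only the lattice that passes through $\phi=0$. It would be interesting to find the corresponding phase shifts for shifted lattices and for the boundary conditions of [6].
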